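\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{introthm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bD}{\mathbf D}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\sH}{\mathscr H}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fZ}{\mathfrak Z}
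\newcommand{\dd}{\mathrm d}
\newcommand{\td}{\widetilde}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\coker}{coker}

\title{Dolbeault Cohomology of Berkovich Spaces in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gubler, Jell and Rabinoff proved that the Dolbeault cohomology of weakly smooth forms on a smooth proper Berkovich curve is finite dimensional and satisfies Poincar\'e duality. We determine the bidegrees in which these statements extend to all smooth proper varieties of dimension $n$. The group $H^{p,q}$ is always finite dimensional if $p\le1$ or $q\in\{0,n\}$. Duality always holds in bidegrees $(0,0)$, $(1,0)$ and their complements, and in bidegree $(1,1)$ on surfaces. We give counterexamples in all remaining cases.
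\end{abstract}

\maketitle

\section{Introduction}

The Dolbeault cohomology of a compact complex manifold is finite dimensional, and integration puts complementary bidegrees in duality. We study the corresponding questions over a field $K$ which is complete for a nontrivial non-Archimedean valuation. In this introduction, $X$ is a smooth proper $K$-scheme of pure dimension $n\ge1$. We identify $X$ with its Berkovich analytification.

\subsection{Weakly Smooth Forms}
Chambert-Loir and Ducros \cite{CLD} defined smooth real $(p,q)$-forms on $X$ by means of tropicalization. Jell \cite{Jel19} found that their $\dd''$-cohomology can be infinite dimensional, already for curves. As a remedy, Gubler, Jell and Rabinoff \cite{GJR1} admitted all harmonic functions as tropical coordinates. This gives the sheaves $\cA^{p,q}$ of \emph{weakly smooth forms}. We write $H^{p,q}(X)$ for their $\dd''$-cohomology. Integration defines pairings
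\begin{equation}\label{eq:pairing}
H^{p,q}(X)\times H^{n-p,n-q}(X)\longrightarrow\R .
\end{equation}
For $n=1$, the main results of \cite{GJR2} say that all $H^{p,q}(X)$ are finite dimensional and that all these pairings are perfect.

\subsection{Results in Arbitrary Dimension}
The following theorem makes no assumption on $K$, and does not require $X$ to have a semistable model.

\begin{introthm}{Theorem \ref{thm:main} (Finiteness and Poincar\'e Duality)}
\begin{enumerate}
\item The space $H^{p,q}(X)$ is finite dimensional if $p\le1$ or $q\in\{0,n\}$.
\item The pairing \eqref{eq:pairing} is perfect if $(p,q)$ is one of $(0,0)$, $(1,0)$, $(n-1,n)$, $(n,n)$. It is also perfect if $n=2$ and $(p,q)=(1,1)$.
\end{enumerate}
\end{introthm}

For $n=1$ this covers every bidegree. One would like to remove the restrictions on $(p,q)$ for $n\ge2$ as well. This is impossible.

\begin{introthm}{Theorem \ref{thm:sharp} (Sharpness)}
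Let $K$ be the completed algebraic closure of $\C(\!(t)\!)$ and let $n\ge2$. There are smooth projective $K$-varieties $X_1,X_2$ of dimension $n$ such that:
\begin{enumerate}
\item $H^{p,q}(X_1)$ is infinite dimensional for all $2\le p\le n$ and $1\le q\le n-1$;
\item $H^{r,0}(X_2)\to H^{n-r,n}(X_2)^*$ is not surjective for any $2\le r\le n$.
\end{enumerate}
\end{introthm}

A perfect pairing forces both spaces to be finite dimensional. For $1\le q\le n-1$, duality on $X_1$ therefore requires $p\le1$ and $n-p\le1$, which leaves only $(n,p,q)=(2,1,1)$. Hence \emph{neither list in Theorem \ref{thm:main} can be enlarged, in any dimension}.

For surfaces, the failure is not confined to special examples.

\begin{introthm}{Theorem \ref{thm:surfaces}}
Suppose that $K$ is algebraically closed and that its residue field is not algebraic over a finite field. Then $H^{2,1}(S)$ is infinite dimensional for every smooth proper surface $S$ over $K$.
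\end{introthm}

This includes $\bP^2$. For an abelian variety $A$ whose Raynaud torus has character lattice $M$, Prechtel \cite{Pre} constructed injections $\Lambda^pM_\R\otimes\Lambda^qM_\R\to H^{p,q}(A)$. It is asked in the introduction of \cite{GJR1} whether they are bijective. Theorem \ref{thm:surfaces} gives a negative answer, even for a product of two Tate curves.

We do not consider spaces with boundary, which \cite{GJR2} does treat in dimension one. Our counterexamples say nothing about residue fields algebraic over a finite field.

\subsection{Closed Forms and Closed Currents}
In Section \ref{sec:closed} we describe the stalks of the sheaves of closed $(p,0)$-forms through numerically trivial divisors on residue fields. In Section \ref{sec:one} this reduces finiteness for $p=1$ to the N\'eron--Severi theorem. The other positive results come from a study of closed $(r,0)$-currents in Section \ref{sec:currents}. They form a finite dimensional space, and for $r\le1$ they are weakly smooth. For $r=2$ there are closed currents which fail to be weakly smooth at a single point. These produce the counterexamples in Section \ref{sec:counter}. In dimension $n\ge3$ we need a singularity that survives all finite covers, and we detect it with zero-cycles on a very general quintic surface.

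\subsection{Earlier Work}
For smooth forms, finiteness of $H^{p,0}$ was obtained by Jell for $p\in\{0,1,n\}$ over algebraically closed fields \cite[Proposition 3.4.11]{Jel16}, and by Liu for all $p$ over certain equicharacteristic fields \cite{Liu}. Duality for Mumford curves is due to Jell and Wanner \cite{JW}. Gubler and Rabinoff \cite{GR} showed that pluriharmonic functions on a quasi-compact space form a finite dimensional space. The groups $H^{0,q}$ depend only on the underlying topological space, and their finiteness is not new.

Several ideas are borrowed. Describing closed forms by their values at valuations follows Mikami \cite{Mik}. The filtration in Section \ref{sec:one} is the coniveau filtration of \cite{BO}. The proof of Theorem \ref{thm:surfaces} is modeled on Jell's argument for curves \cite{Jel19}. Lemma \ref{lem:quintic} combines an observation of Deligne \cite[\S7]{Del72} with the spreading-out method of Mumford and Bloch--Srinivas \cite{BS}.

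\section{Closed Forms and Valuations}\label{sec:closed}

In this section we express closed forms in terms of completed residue fields, and compute their cohomology on annuli and discs.

\subsection{Notation}
Let $F$ be a complete extension of $K$. We use the following notation.
\begin{center}
\begin{tabular}{rl}
$K^\circ,\ k,\ \Gamma$ & The valuation ring, residue field and additive value group of $K$.\\
$\td F,\ \Gamma_F$ & The residue field and value group of $F$.\\
$\rk(F)$ & The dimension of $(\Gamma_F/\Gamma)\otimes\Q$.\\
$d(F)$ & The transcendence degree of $\td F/k$.\\
$\rk(x),\ d(x)$ & The same numbers for the completed residue field $\sH(x)$.\\
$\dl f$ & The form $\dd'(-\log|f|)$, for an invertible function $f$.\\
$\bD$ & The open unit disc.\\
$\tube S$ & The preimage of $S$ under the reduction map of a formal model.
\end{tabular}
\end{center}
On a $K$-analytic space of dimension $n$ we have Abhyankar's inequality $\rk(x)+d(x)\le n$.

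On a boundaryless space, let $\cT^p$ be the kernel of $\dd''$ on $\cA^{p,0}$. We call its sections \emph{closed forms}. By the Poincar\'e lemma \cite[\S13]{GJR1} and partitions of unity, $H^{p,q}=H^q(\,\cdot\,,\cT^p)$, and likewise with compact supports. We have $\cT^0=\R$.

\subsection{Numerically Trivial Divisors}
Let $\kappa/k$ be a field extension. A \emph{model} is a projective integral $k$-scheme $W$ with an embedding $k(W)\subset\kappa$. Let $\Div(\kappa)$ be the direct limit of the spaces of Cartier $\R$-divisors on the models, and let $\Div^0(\kappa)$ be the subspace of numerically trivial elements. An element $D$ is determined by its values $D(v)\in\Gamma_v\otimes\R$ at the valuations $v$ of $\kappa$ which are trivial on $k$. A Cartier divisor is a difference of very ample ones, so it has the form
\begin{equation}\label{eq:min}
D(v)=\min\nolimits_i v(a_i)-\min\nolimits_j v(b_j),\qquad a_i,b_j\in\kappa^\times .
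\end{equation}

\begin{lem}\label{lem:div}
In (2)--(4), assume that $k$ is algebraically closed.
\begin{enumerate}
\item If $\kappa'/\kappa$ is finite and normal with automorphism group $G$, then $\Div^0(\kappa')^G=\Div^0(\kappa)$.
\item $\Div^0(\kappa(z))$ is spanned by $\Div^0(\kappa)$ and principal divisors.
\item If $W$ is a smooth projective variety, then $\Div^0(k(W))$ is the space of numerically trivial $\R$-divisors on $W$.
\item If $S$ is a smooth quasi-projective variety, then the map
\[ \dv_S\colon\Div^0(k(S))\longrightarrow\Div(S)_\R,\qquad D\longmapsto\sum\nolimits_Z\ord_Z(D)\,Z \]
has finite dimensional kernel and cokernel.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Gauss's lemma, the sum of the conjugates of $\min v(a_i)$ is the minimum of $v$ on the coefficients of $\prod_{\sigma\in G}\sum_i\sigma(a_i)X_i$. A power of this polynomial has coefficients in $\kappa$. Hence averages over $G$ lie in $\Div(\kappa)$. Numerical triviality can be tested after a surjective pullback.

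(2) We may assume that $\kappa$ is finitely generated. Let $D$ be a numerically trivial Cartier divisor on a normal model $W$ of $\kappa(z)$. A multiple of $\mathscr O(D)$ is the pullback of an algebraically trivial line bundle under the Albanese morphism $W\to A$ \cite[\S\S5--6]{Kle}. Since $A$ contains no rational curves, the $\kappa(z)$-valued point of $A$ so obtained is $\kappa$-valued. Thus $D$ differs from an element of $\Div^0(\kappa)$ by a principal $\Q$-divisor.

(3) Let $D$ live on a normal model with a birational morphism $\pi$ to $W$. Then $D-\pi^*\pi_*D$ is exceptional and numerically trivial on the fibers. It vanishes by the negativity lemma.

(4) By \cite{dJ}, there is an alteration $\rho\colon W\to\overline S$ of a projective closure with $W$ smooth and projective. Let $U\subset S$ be a dense open subset over which $\rho$ is finite. By (3), the kernel embeds into the finite dimensional space of divisors on $W$ supported outside $\rho^{-1}(U)$. For a divisor $A$ on $U$, let $A'$ be the closure of $\rho^*A$ in $W$. By the N\'eron--Severi theorem, $A'$ is numerically trivial for $A$ in a subspace of finite codimension. For such $A$, the average of the conjugates of $A'$ in a normal closure lies in $\Div^0(k(S))$ by (1), and restricts to $A$ on $U$.
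\end{proof}

\subsection{Stalks}
Let $V(F)$ be the set of composites $v$ of the valuation of $F$ with a valuation $\bar v$ of $\td F$ trivial on $k$. Put $M_v=(\Gamma_v/\Gamma)\otimes\R$ and $M_{\bar v}=\Gamma_{\bar v}\otimes\R\subset M_v$. Write $M_F=(\Gamma_F/\Gamma)\otimes\R$, which is a quotient of each $M_v$.

\begin{defn}
We let $T^p(F)\subset\prod_{v\in V(F)}\Lambda^pM_v$ be the span of the $p$-fold products of the families $\dl f=(v(f))_v$ for $f\in F^\times$ and $(D(\bar v))_v$ for $D\in\Div^0(\td F)$.
\end{defn}

Choose elements of $F^\times$ whose values form a basis of $M_F$. They give splittings $M_v=M_{\bar v}\oplus M_F$, and hence
\begin{equation}\label{eq:split}
T^p(F)=\bigoplus\nolimits_i T^i(\td F)\otimes\Lambda^{p-i}M_F .
\end{equation}
Here $T^i(\td F)\subset\prod\Lambda^iM_{\bar v}$ is spanned by the $i$-fold products from $\Div^0(\td F)$. It vanishes for $i>d(F)$.

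Let $W$ be a strictly $K$-analytic space. An \emph{adic point} over $x\in W$ is an element of $V(\sH(x))$ which lies in the reduction of the germ $(W,x)$. We use the following facts from \cite{Tem00}. The adic points over $x$ form a quasi-compact space, equal to $V(\sH(x))$ if $x$ is an interior point. Finitely many compact strictly analytic domains cover a neighborhood of $x$ if and only if they contain all adic points over $x$.

A \emph{piecewise $p$-form} on $W$ is a form given G-locally by $\alpha=\sum a_I\dl f_{i_1}\wedge\dots\wedge\dl f_{i_p}$ with $a_I\in\R$. It has a value $\alpha_v\in\Lambda^pM_v$ at every adic point. If the constant form $\sum a_I\dd'x_I$ vanishes on the tropical variety of $(f_i)$, then all $\alpha_v$ vanish, because $v$ lies over one of its polytopes. Conversely, if $\alpha_v=0$, then $\alpha$ vanishes on the domain containing $v$ which is defined by the linear relations among the $v(f_i)$ modulo $\Gamma$. By quasi-compactness, \emph{the germ of $\alpha$ at $x$ is determined by its values at the adic points over $x$}.

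\begin{prop}\label{prop:stalk}
On a boundaryless $K$-analytic space, $\cT^p_x=T^p(\sH(x))$.
\end{prop}

\begin{proof}
A closed form is locally $h^*\alpha$, where $h$ is a harmonic tropicalization and $\alpha$ is $\dd''$-closed on the tropical variety. So $\alpha$ is constant on each polytope, and agrees near $h(x)$ with a constant form. Hence $\cT^p_x$ is spanned by products of forms $\dd'h$ with $h$ harmonic.

Let $h$ be a piecewise $\Z$-linear function near $x$. After adding some $\log|f|$ we have $h(x)=0$. Then $h$ defines a Cartier divisor in $\Div(\td{\sH(x)})$, which represents its residue line bundle. The function $h$ is harmonic near $x$ if and only if this divisor is numerically trivial \cite[\S\S6--7]{GJR1}. Every Cartier divisor arises in this way, as one sees by lifting the $a_i,b_j$ in \eqref{eq:min}.
\end{proof}

We need a sheaf with the same stalks on other spaces. Let $Z$ be a good analytic space over a complete extension $L$ of $K$. Define $\cT^p_Z$ to be the sheaf of families $(\omega_v)$, indexed by all $v\in V(\sH(z))$ and $z\in Z$, which are locally pullbacks of closed forms on open subsets of the $K$-analytic spaces $\Gm^N$. Its stalk at $z$ is $T^p(\sH(z))$. Indeed, each element of this space involves finitely many elements of $\sH(z)$, which we may take to be units at $z$. Moreover, for $F\subset F'$ the map $V(F')\to V(F)$ is onto and the maps $M_{v|F}\to M_v$ are injective.

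For boundaryless $Z$ over $K$ this is the earlier sheaf. In general it ignores the boundary of $Z$, and it is always formed relative to $K$. Its restriction to an analytic domain, or to a fiber of a morphism, is the corresponding sheaf of that domain or fiber.

\subsection{Descent and Dimension}

\begin{lem}\label{lem:descent}
Let $\pi\colon Z'\to Z$ be a finite \'etale Galois cover with group $G$, or the base change to the completed algebraic closure of $L$, with $G=\operatorname{Aut}(\overline L/L)$. Then
$H^q_c(Z',\cT^p)^G=H^q_c(Z,(\pi_*\cT^p)^G)$. The map $\cT^p_Z\to(\pi_*\cT^p)^G$ is injective, and it is bijective at $z$ if $p\le1$ or $d(z)\le1$.
\end{lem}

\begin{proof}
The map $\pi$ is proper with profinite fibers. The sheaf $\pi_*\cT^p$ is the union of the sheaves coming from finite normal extensions, and taking invariants of a finite group is exact. This gives the first claim and reduces the second to a finite normal extension $F'/F$. We can use the same elements of $F^\times$ in \eqref{eq:split} for both fields. Only $i\le1$ occurs, so Lemma \ref{lem:div}(1) applies.
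\end{proof}

\begin{lem}\label{lem:dim}
Assume that $\Gamma$ is countable. Let $\mathcal F$ be a sheaf of real vector spaces on a locally closed subset $Z$ of a good $K$-analytic space. If $\mathcal F_z=0$ whenever $\rk(z)>m$, then $H^q_c(Z,\mathcal F)=0$ for $q>m$.
\end{lem}

\begin{proof}
The sheaf $\mathcal F$ is a directed union of finite extensions of sheaves $\R_Y$, where $Y$ is locally closed and consists of points of rank at most $m$. So it suffices to show that a compact such $Y$ in an affinoid space has covering dimension at most $m$. Now $Y$ is the inverse limit of its images under the maps $(|f_1|,\dots,|f_N|)$. On each open face of $[0,\infty)^N$, in logarithmic coordinates, the image lies in countably many affine subspaces of dimension at most $m$. We conclude by the countable sum theorem.
\end{proof}

\subsection{Annuli and Discs}
For the rest of this section, $K$ is algebraically closed. Let $B$ be a good $K$-analytic space, and let $\Omega\subset B\times\R$ be an open subset whose fibers over $B$ are nonempty intervals. Let $Z\subset B\times\Gm$ be its preimage under $(b,z)\mapsto(b,-\log|z|)$, with projection $f\colon Z\to B$. The fibers of $Z\to\Omega$ are compact and contractible, so $Rf_!\R=\R[-1]$. Therefore $(\theta,\theta')\mapsto\theta+\theta'\wedge\dl z$ induces a map
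\begin{equation}\label{eq:annuli}
\cT^p_B\oplus\cT^{p-1}_B\longrightarrow R^1f_!\cT^p .
\end{equation}

\begin{lem}\label{lem:annuli}
\begin{enumerate}
\item If $p\le1$ or $d(b)=0$, then \eqref{eq:annuli} is bijective at $b$, and $(R^jf_!\cT^p)_b=0$ for $j\ne1$.
\item For the projection $f\colon B\times\bD\to B$ we have $Rf_!\R=0$ and $Rf_!\cT^1=\R[-1]$. The latter isomorphism is given by integration on the fibers.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the fiber over $b$ and let $L=\sH(b)$. By Lemma \ref{lem:descent} we may replace $L$ by its completed algebraic closure. Let $\cT^1_{V/L}$ be the sheaf of closed $(1,0)$-forms of $V$ as a curve over $L$. For $p\ge1$ the wedge product gives an exact sequence
\begin{equation}\label{eq:relative}
0\longrightarrow T^p(L)\longrightarrow\cT^p_V\longrightarrow T^{p-1}(L)\otimes\cT^1_{V/L}\longrightarrow0 ,
\end{equation}
with constant first term. This is checked on stalks using \eqref{eq:split}. The residue field at a point of $V$ is $\td L$ or $\td L(z)$. In the second case we use Lemma \ref{lem:div}(2) if $p=1$, and $\td L=k$ if $d(b)=0$.

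By \cite{GJR2}, we have $H^{1,0}(\bP^1_L)=0$, and a $(1,1)$-form on $\bP^1_L$ with integral zero is exact. A closed $(1,0)$-form on an open disc vanishes, because harmonic functions there are constant. So a primitive of a form with compact support in $V$ again has compact support in $V$. Hence $H^*_c(V,\cT^1_{V/L})$ is $\R$ in degree one, via integration, and zero otherwise.

For an annulus this group is generated by the product of $\dl z$ with a generator of $H^1_c(V,\R)$. For a disc we have $H^*_c(V,\R)=0$, and the same class, formed on the punctured disc, is a generator. Both claims now follow from \eqref{eq:relative}.
\end{proof}

\subsection{Tubes}
A \emph{block} is an affine formal scheme $\fU$ with an \'etale morphism to
\[ \Spf K^\circ\{T_0,\dots,T_n\}/(T_0\cdots T_s-a),\qquad 0<|a|<1,\quad 0\le s\le n, \]
such that $\{T_i=0:i\in I\}\subset\fU_s$ is irreducible for every nonempty $I\subset\{0,\dots,s\}$. Strictly semistable formal schemes are covered by blocks. Thus Temkin's theorem \cite[Theorem 3.4.1]{Tem17} takes the following form.

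\begin{thm}[Temkin]\label{thm:temkin}
Every compact rig-smooth strictly $K$-analytic space of pure dimension $n$ admits a quasi-\'etale surjection from a finite disjoint union of generic fibers of blocks.
\end{thm}

We recall the product structure of tubes. Let $\fU\to\fB\times\fV$ be \'etale with $\fB$ smooth, let $o\in\fV_s$ be a closed point, and let $S$ be the preimage of $\fB_s\times\{o\}$. Let $\fS\to\fB$ be the \'etale lift of $S\to\fB_s$. Then
\[ \tube S\cong\fS_\eta\times\tube o . \]
To see this, form the fiber product of $\fU$ and $\fS\times\fV$ over $\fB\times\fV$, and remove the complement of the diagonal in $S\times_{\fB_s}S$. The result is \'etale over both factors, and both maps are isomorphisms over $S$. By Hensel's lemma they induce isomorphisms of tubes; compare \cite[Lemma 4.4]{Ber99}.

We use two cases. Let $\fU$ be a block, and let $S_I\subset\fU_s$ be the affine stratum where $T_i=0$ for $i\in I$ and $T_j\neq0$ for the other $j\le s$. Then
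\begin{equation}\label{eq:stratum}
\tube{S_I}\cong\fS_{I,\eta}\times\trop^{-1}(\Delta_I).
\end{equation}
Here $\fS_I$ is a smooth lift of $S_I$, and $\Delta_I$ is an open simplex of dimension $|I|-1$. The coordinates on the second factor are all but one of the $T_i$ with $i\in I$. Next, let $Z$ be a locally closed affine subscheme of the special fiber of a smooth formal scheme, cut out in an open subset by $c$ \'etale coordinates. Then, for a smooth lift $\fZ$ of $Z$,
\begin{equation}\label{eq:disc}
\tube Z\cong\fZ_\eta\times\bD^c .
\end{equation}
Finally, the generic fiber of a connected quasi-compact smooth formal scheme is contractible \cite[Theorem 5.2]{Ber99}.

\section{Cohomology in Bidegree $(1,q)$}\label{sec:one}

In this section $K$ is algebraically closed. We first treat good reduction, and then apply Theorem \ref{thm:temkin}.

\subsection{Good Reduction}

\begin{prop}\label{prop:good}
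Let $\fS$ be a smooth formal scheme whose special fiber $S$ is connected and either affine or projective. Then
\[ H^0(\fS_\eta,\cT^1)=\ker(\dv_S),\qquad H^1(\fS_\eta,\cT^1)=\coker(\dv_S), \]
and $H^q(\fS_\eta,\cT^1)=0$ for $q\ge2$. In particular, these spaces are finite dimensional.
\end{prop}

\begin{proof}
Let $\xi$ be the point over the generic point of $S$. The stalk of $\cT^1$ at $\xi$ is $\Div^0(k(S))$. The complement of $\xi$ is the directed union of the open tubes $\tube Y$, for proper closed subsets $Y\subset S$.

Stratify $Y$ by finitely many connected $Z$ as in \eqref{eq:disc}. By Lemma \ref{lem:annuli}(2) and the contractibility of $\fZ_\eta$, the groups $H^*_c(\tube Z,\cT^1)$ vanish if $c\ge2$. If $c=1$, they consist of $\R$ in degree one. Passing to the limit, we find that $H^*_c(\fS_\eta\setminus\{\xi\},\cT^1)$ is $\Div(S)_\R$, placed in degree one.

It remains to identify the connecting map $\Div^0(k(S))\to\Div(S)_\R$. Its component along a prime divisor $Z$ can be computed on the tube $V$ of the generic point of $Z$. This is an open disc over a larger field, and $V\cup\{\xi\}$ is compact. Let $h$ be the harmonic germ attached to $D\in\Div^0(k(S))$, and let $\chi$ be a cutoff function equal to $1$ near $\xi$. Up to a universal sign, the component is $\int_V\dd''(\chi\,\dd'h)$, which is the slope of $h$ at the end of $V$. This slope is $\ord_Z(D)$, as we see from a local equation of $D$. The last assertion is Lemma \ref{lem:div}(4).
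\end{proof}

\begin{rem}
If $S$ is projective, then by Lemma \ref{lem:div}(3) the group $H^{1,1}(\fS_\eta)$ is the real N\'eron--Severi space of $S$, and $H^{1,q}(\fS_\eta)=0$ for $q\ne1$.
\end{rem}

\subsection{The General Case}

\begin{thm}\label{thm:one}
Let $X$ be smooth and proper, or rig-smooth and strictly affinoid, of pure dimension. For $p\le1$, all $H^q(X,\cT^p)$ are finite dimensional.
\end{thm}

\begin{proof}
Suppose first that $X$ is the generic fiber of a block. It is stratified by the tubes \eqref{eq:stratum}. Applying Lemma \ref{lem:annuli}(1) repeatedly, with $e=|I|-1$, we get
\[ H^q_c(\tube{S_I},\R)=H^{q-e}(\fS_{I,\eta},\R),\qquad H^q_c(\tube{S_I},\cT^1)=H^{q-e}(\fS_{I,\eta},\cT^1\oplus\R^e). \]
These are finite dimensional by contractibility and Proposition \ref{prop:good}.

In general, choose $X_0\to X$ as in Theorem \ref{thm:temkin}. Its $(a+1)$-fold fiber powers $\pi_a\colon X_a\to X$ are rig-smooth and strictly affinoid. The maps $\pi_a$ have finite fibers. We claim that
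\[ 0\longrightarrow\cT^p\longrightarrow\pi_{0*}\cT^p\longrightarrow\pi_{1*}\cT^p\longrightarrow\cdots \]
is exact. Given $x\in X$, choose a finite Galois extension $F'/\sH(x)$ splitting the fiber of $\pi_0$, and let $J\neq\emptyset$ be the set of $F'$-points of that fiber. By Lemma \ref{lem:descent}, the stalk complex is the complex of Galois invariants of the exact complex $\operatorname{Map}(J^{\bullet+1},T^p(F'))$, with its augmentation. This proves the claim.

We obtain a spectral sequence $H^b(X_a,\cT^p)\Rightarrow H^{a+b}(X,\cT^p)$. In total degree $q$, the term with $a=0$ is finite dimensional by the first case. The other terms have $b<q$, so we conclude by induction on $q$.
\end{proof}

\section{Closed Currents}\label{sec:currents}

In this section $K$ is algebraically closed, $\Gamma$ is countable, and $X$ is a smooth proper $K$-scheme of pure dimension $n$. We show that a closed current of type $(r,0)$ is a piecewise form, and that it is weakly smooth for $r\le1$.

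\subsection{Points of Large Rank}
A point of rank $n$ in an $n$-dimensional space is said to have \emph{full rank}.

\begin{lem}\label{lem:dense}
Let $W$ be a compact strictly analytic space of pure dimension $n$.
\begin{enumerate}
\item If $y$ is a point of the special fiber of a formal model, with $e$-dimensional closure, then $\tube y$ contains a point of rank $n-e$.
\item Let $\alpha$ be a piecewise form and $\varphi$ a piecewise $\Z$-linear function on $W$. If $\alpha_v\ne0$ and $\varphi(v)>0$ at some adic point $v$, then the same holds at some point of full rank.
\end{enumerate}
In particular, a piecewise form is determined by its values at the points of full rank.
\end{lem}

\begin{proof}
Consider a morphism from an affinoid domain of $W$ to $\bA^e$, and a point $b$ with $\rk(b)+d(b)=e$. By Abhyankar's inequality, the fiber over $b$ has pure dimension $n-e$. Any nonempty open subset of it contains an affinoid domain that is finite over a polydisc of this dimension. As $\Gamma_{\sH(b)}$ is countable, it thus contains a point of rank $\rk(b)+n-e$.

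For (1), apply this to lifts of a transcendence basis of $k(y)$ and to the Gauss point $b$. The tube $\tube y$ is open in the fiber.

For (2), shrink $W$ around $v$ so that $\varphi=-\log|f_0|\ge0$ and $\alpha$ is a constant form in units $f_1,\dots,f_N$. We may also assume that all linear relations among the $v(f_i)$ modulo $\Gamma$ hold on $W$. They define an affine space $A\subset\R^{N+1}$, of dimension $e$, say. The tropical variety contains an $e$-dimensional polytope of $A$. Choose a point $u$ in its interior which satisfies no further relation. Then $\varphi>0$ and $\alpha\neq0$ at all points over $u$. These points form the fiber of $e$ monomials in the $f_i$ over a point of rank $e$. So one of them has full rank.
\end{proof}

\begin{lem}\label{lem:germ}
Let $x\in X$ satisfy $\rk(x)+d(x)=n$, and put $m=\rk(x)$. Let $g$ be a rational map from $X$ to a smooth variety $Y$ of dimension $d(x)$, and put $y=g(x)$. Suppose that $\rk(y)=0$ and that $\td{\sH(x)}/\td{\sH(y)}$ is finite and separable. Let $(Y',y')\to(Y,y)$ be the finite \'etale germ given by the corresponding unramified extension of $\sH(y)$. Then $x$ has a basis of neighborhoods isomorphic over $Y$ to $U'\times\trop^{-1}(\Omega)$, where $U'$ is a neighborhood of $y'$ and $\Omega\subset\R^m$ is an open box.
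\end{lem}

\begin{proof}
The group $\Gamma_{\sH(x)}/\Gamma$ is finitely generated and torsion-free. Choose rational functions $t_1,\dots,t_m$ whose values form a basis. The valued function field of $Y\times\Gm^m$ at $(g,t)(x)$ has no transcendence defect over the algebraically closed field $K$. By the generalized stability theorem \cite[Theorem 1.1]{Kuh}, its finite extensions are defectless. So $(g,t)$ induces an unramified extension of henselizations, and is \'etale at $x$.

Finite \'etale germs over a point correspond to finite separable extensions of its completed residue field \cite[Theorem 3.4.1]{Ber93}. Hence $(X,x)$ is isomorphic to the germ of $Y'\times\Gm^m$ at a point over $(y',u)\in Y'\times\R^m$, where the coordinates of $u$ are independent modulo $\Gamma$. The proper map $Y'\times\Gm^m\to Y'\times\R^m$ has only one point over $(y',u)$. This gives the basis of neighborhoods.
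\end{proof}

\subsection{Currents on Polyannuli}
Let $U$ be a smooth space of pure dimension $n$. By a \emph{current of type $(r,s)$} we mean any linear functional on $\cA_c^{n-r,n-s}(U)$; we do not ask for continuity. Currents form sheaves. Forms define currents, compatibly with $\dd''$ by Stokes' theorem \cite[Theorem 11.3]{GJR1}. The $\dd''$-closed currents of type $(r,0)$ form the sheaf
\[ \cD^r(U)=H^n_c(U,\cT^{n-r})^* . \]
Let $Z\subset U$ be closed. Lemma \ref{lem:dim} shows:
\begin{equation}\label{eq:hartogs}
\cD^r(U)\to\cD^r(U\setminus Z)\ \text{ is }
\begin{cases}
\text{injective} & \text{if $\rk\le n-1$ on $Z$,}\\
\text{bijective} & \text{if $\rk\le n-2$ on $Z$.}
\end{cases}
\end{equation}
On a polyannulus $\trop^{-1}(\Omega)$ of dimension $m$ with coordinates $t_i$, a \emph{constant form} is an element of the exterior algebra on the $\dl t_i$. A \emph{bump form} is the pullback of a compactly supported $(0,m)$-form on $\Omega$ whose coefficient has integral $1$.

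\begin{lem}\label{lem:polyannuli}
Let $\Omega\subset\R^m$ be convex, open and nonempty. Then $\cD^r(\trop^{-1}(\Omega)\times\bD^{n-m})$ is the space of constant $r$-forms on $\trop^{-1}(\Omega)$.
\end{lem}

\begin{proof}
Suppose first that $m=n$, and put $V=\trop^{-1}(\Omega)$. Pairing with products of constant forms and a bump form shows that the constant forms embed into $\cD^r(V)$. So it suffices to prove $\dim H^n_c(V,\cT^p)\le\binom np$. Forgetting the last coordinate gives a family of annuli $f\colon V\to V_0$ over a space of the same kind. By Lemma \ref{lem:dim},
\[ H^n_c(V,\cT^p)=H^{n-1}_c(V_0,R^1f_!\cT^p). \]
The map \eqref{eq:annuli} is bijective at the points of full rank of $V_0$. By Lemma \ref{lem:dim} again, it is surjective on $H^{n-1}_c$. The bound follows by induction on $n$.

In general, a closed current $\lambda$ is a constant form off the coordinate hyperplanes of $\bD^{n-m}$. Let $z$ be a disc coordinate and write this form as $\alpha+\dl z\wedge\beta$. Let $\chi(|z|)$ be a compactly supported function equal to $1$ near $0$. Let $\theta$ be a constant $(n-r)$-form and $b$ a bump form in the other variables. Since $\lambda$ kills $\dd''(\chi\theta\wedge b)$, we get $\beta\wedge\theta=0$. Hence $\beta=0$, and we conclude by \eqref{eq:hartogs}.
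\end{proof}

Let $U\subset X$ be open and let $\lambda\in\cD^r(U)$. By Lemma \ref{lem:germ}, with $Y$ a point, $\lambda$ is a constant form near every point $x$ of full rank. It therefore has a \emph{value} $\lambda_x\in\Lambda^rM_{\sH(x)}$. By \eqref{eq:hartogs}, these values determine $\lambda$. By Lemma \ref{lem:dense}, the map $\cT^r\to\cD^r$ is injective.

\begin{lem}\label{lem:pullback}
Let $\pi\colon U'\to U$ be \'etale. There is a unique $\pi^*\lambda\in\cD^r(U')$ which equals $\pi^*\omega$ over every open subset where $\lambda$ is a closed form $\omega$.
\end{lem}

\begin{proof}
Uniqueness follows from \eqref{eq:hartogs}, so the construction is local on $U'$. Suppose that $\pi$ is a Galois cover with group $G$. The cokernel in Lemma \ref{lem:descent} is supported at points with $d\ge2$, which have rank at most $n-2$. Hence Lemma \ref{lem:dim} gives $H^n_c(U,\cT^p)=H^n_c(U',\cT^p)^G$. Let $\pi^*\lambda$ be the unique invariant closed current with
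\begin{equation}\label{eq:galois}
(\pi^*\lambda)(\pi^*\psi)=\#G\cdot\lambda(\psi)
\end{equation}
for all test forms $\psi$. It has the required property because $\int\pi^*\alpha=\#G\int\alpha$. This identifies $\cD^r(U)$ with $\cD^r(U')^G$. A general \'etale map is locally an intermediate cover of a Galois cover, and we descend to it in the same way.
\end{proof}

\begin{lem}\label{lem:codimone}
If $w\in U$ has $\rk(w)=n-1$ and $d(w)=1$, then $\lambda$ is a closed form near $w$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:germ} to a function whose residue is a separating transcendence basis of $\td{\sH(w)}$. We get a neighborhood $O\times A$, where $A$ is a polyannulus of dimension $n-1$ and $O$ is a neighborhood of a type $2$ point $\xi$ in a smooth curve. We may assume that $O\setminus\{\xi\}$ is a disjoint union of open discs and finitely many open annuli $O_P$, indexed by the closed points $P$ of the residue curve. Let $z_P$ be a coordinate on $O_P$ with $|z_P|$ increasing to $1$ towards $\xi$. By Lemma \ref{lem:polyannuli},
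\[ \lambda=\alpha_P+\dl z_P\wedge\beta_P\quad\text{on }O_P\times A, \]
where $\alpha_P,\beta_P$ are constant forms on $A$, and $\beta_P=0$ if $O_P$ is a disc.

We evaluate $\lambda$ on $\dd''(\psi\wedge\theta\wedge b)$, where $\theta$ is a constant form on $A$, $b$ is a bump form on $A$, and $\psi$ has compact support in $O$. First let $\psi$ be a function which is $1$ near $\xi$ and on the discs, and depends only on $|z_P|$ on the annuli. This gives $\sum_P\beta_P=0$.

Next fix $P_0$, and let $h_P$ be the harmonic germ at $\xi$ with divisor $P-P_0$. Let $\psi$ be $\dd'h_P$, cut off by functions of $|z_P|$ and $|z_{P_0}|$. Then $\dd''\psi$ is supported on $O_P\cup O_{P_0}$, with opposite nonzero integrals on the two pieces. This gives $\alpha_P=\alpha_{P_0}$.

After shrinking $O$, the current $\lambda$ agrees with the closed form $\alpha_{P_0}+\sum_{P\ne P_0}\dd'h_P\wedge\beta_P$ outside $\{\xi\}\times A$. They agree everywhere by \eqref{eq:hartogs}.
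\end{proof}

\subsection{Finiteness and Regularity}

\begin{prop}\label{prop:block}
Let $\fU$ be a block, let $\pi\colon\fU_\eta\to U$ be quasi-\'etale, and let $\lambda\in\cD^r(U)$. There is a constant form $\gamma$ in $\dl T_1,\dots,\dl T_s$ such that $\gamma_x=\lambda_{\pi(x)}$ for all $x\in\fU_\eta$ of full rank.
\end{prop}

\begin{proof}
A point of full rank reduces to a closed point $y$, lying in some stratum $S_I$. By \eqref{eq:stratum} and \eqref{eq:disc}, the tube $\tube y$ is the product of $\trop^{-1}(\Delta_I)$ and an open polydisc. It is boundaryless, so $\pi$ is \'etale on it. By Lemmas \ref{lem:polyannuli} and \ref{lem:pullback}, the values of $\lambda$ on $\tube y$ are those of a constant form $\gamma^y$ in the $\dl T_i$, $i\in I$. Fix a closed point $y_0$ of the smallest stratum. We show that $\gamma=\gamma^{y_0}$ works.

Let $y\neq y_0$. Choose an irreducible curve through $y$ and $y_0$ in the closure of $S_I$. By \eqref{eq:stratum} and Lemma \ref{lem:dense}(1), there is a point $w$ of rank $n-1$ over its generic point at which the $\dl T_i$, $i\in I$, satisfy no relation other than $\sum_{i\in I}\dl T_i=0$. By Lemma \ref{lem:codimone}, the values of $\lambda$ near $w$ are those of a closed form $\omega$.

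Choose an adic point $v$ over $w$ with center $y$. Let $g_j$ be lifts of generators of the ideal of $y$, let $0<c\in\Gamma$, and put $\varphi=\min_j(c,-\log|g_j|)$. Then $\tube y=\{\varphi>0\}$ and $\varphi(v)>0$. Lemma \ref{lem:dense}(2), applied to $\omega-\gamma^y$ on a neighborhood of $w$, gives $\omega_v=\gamma^y_v$. Projecting to $\Lambda^rM_{\sH(w)}$ gives $\omega_w=\gamma^y_w$. In the same way $\omega_w=\gamma^{y_0}_w$.

By the choice of $w$, the form $\gamma^y$ is thus obtained from $\gamma^{y_0}$ by setting $\dl T_j=0$ for $j\notin I$. Since $|T_j|=1$ on $\tube y$, the two forms agree there.
\end{proof}

\begin{thm}\label{thm:currents}
\begin{enumerate}
\item If $X$ has a quasi-\'etale covering by $N$ blocks, then $\dim\cD^r(X)\le2^nN$ for all $r$.
\item For $r\le1$ we have $\cD^r=\cT^r$ on $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition \ref{prop:block}, since a closed current is determined by its values.

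For (2), let $\lambda\in\cD^r(U)$ and $x\in U$. Apply Theorem \ref{thm:temkin} to a strictly affinoid neighborhood of $x$. A quasi-\'etale map is G-locally an analytic domain in an \'etale space \cite[\S3]{Ber94}. So there is a Galois germ $(U',x')\to(U,x)$ such that a neighborhood of $x'$ is covered by finitely many compact strictly analytic domains $W_j\ni x'$, each mapping over $U$ to one of the blocks. By Proposition \ref{prop:block}, the values of $\lambda$ on $W_j$ are those of a constant form $\gamma_j$ in units on $W_j$. These forms agree on overlaps by Lemma \ref{lem:dense}.

If $r=0$, the $\gamma_j$ are constants. They are equal, because all $W_j$ contain $x'$. So $\lambda$ is constant near $x$.

If $r=1$, write $\gamma_j=\dd'h_j$ with $h_j(x')=0$. The difference $h_i-h_j$ is locally constant on $W_i\cap W_j$, so the $h_j$ glue near $x'$ to a piecewise linear function $h$. On a strictly affinoid neighborhood $W$ of $x'$, write $h=\sum c_\nu g_\nu$, where the $c_\nu\in\R$ are linearly independent over $\Q$ and the $g_\nu$ are piecewise $\Z$-linear. Each $g_\nu$ is given by a line bundle $\mathfrak L_\nu$ on a common formal model of $W$.

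Let $C$ be a proper irreducible curve in the special fiber. By Lemma \ref{lem:dense}(1) there is a point $w$ of rank $n-1$ over its generic point, and $d(w)=1$. Lemma \ref{lem:codimone} shows that $\dd'h\in T^1(\sH(w))$. Therefore $\sum c_\nu\deg(\mathfrak L_\nu|_C)=0$, and all these degrees vanish. So the $\mathfrak L_\nu$ are numerically trivial on the special fiber, which means that $h$ is harmonic near $x'$ \cite[\S7]{GJR1}.

The germ $\dd'h$ is Galois invariant, since its values at the points of full rank are. By Lemma \ref{lem:descent} it descends to a closed form near $x$. This form has the same values as $\lambda$, so it equals $\lambda$.
\end{proof}

\section{Dolbeault Cohomology of Proper Varieties}\label{sec:main}

We now prove the positive results over an arbitrary ground field.

\subsection{Reduction to Countable Value Groups}\label{sec:limit}
Let $X$ be a smooth proper $K$-scheme. It is defined over a complete, nontrivially valued subfield $K_0$ with countable value group. The field $K$ is the directed union of the complete subfields $K_\alpha\supset K_0$ with countable value group. If $K$ is algebraically closed, we may take all these fields to be so too. Let $X_\alpha$ be the corresponding scheme over $K_\alpha$. Then
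\begin{equation}\label{eq:limit}
H^{p,q}(X)=\varinjlim H^{p,q}(X_\alpha),
\end{equation}
compatibly with the pairings. Indeed, a form on $X$ is given by finitely many harmonic tropicalizations. By density and \eqref{eq:min}, these and their domains can be described by finitely many rational functions on $X$, so they are defined over some $K_\alpha$. Harmonicity descends, since numerical triviality is insensitive to base extension. Base extension of forms is injective and preserves integrals. This proves \eqref{eq:limit}.

A covering by $N$ blocks over the completed algebraic closure of $K_0$ yields one over that of every $K_\alpha$. So the bound in Theorem \ref{thm:currents}(1) is independent of $\alpha$.

\subsection{Finiteness and Poincar\'e Duality}

\begin{thm}\label{thm:main}
Let $X$ be a smooth proper $K$-scheme of pure dimension $n\ge1$.
\begin{enumerate}
\item The space $H^{p,q}(X)$ is finite dimensional if $p\le1$ or $q\in\{0,n\}$.
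\item The pairing \eqref{eq:pairing} is perfect if $(p,q)$ is one of $(0,0)$, $(1,0)$, $(n-1,n)$, $(n,n)$. It is also perfect if $n=2$ and $(p,q)=(1,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $K$ is algebraically closed and $\Gamma$ is countable. The case $p\le1$ of (1) is Theorem \ref{thm:one}. We have
\[ H^{r,0}(X)\subset\cD^r(X)=H^{n-r,n}(X)^* . \]
By Theorem \ref{thm:currents}, these spaces are finite dimensional, and equality holds for $r\le1$. This proves everything except the last assertion.

Let $\alpha$ be a $\dd''$-closed $(1,1)$-form which pairs to zero with $H^{n-1,n-1}(X)$. The functional $\dd''\psi\mapsto\int\alpha\wedge\psi$ on $\dd''\cA^{n-1,n-1}(X)$ is well defined. Extending it linearly, we obtain a current $\lambda$ of type $(1,0)$ with $\dd''\lambda=\alpha$. Locally $\alpha=\dd''\beta$ by the Poincar\'e lemma, and $\lambda-\beta$ is a closed form by Theorem \ref{thm:currents}(2). So $\lambda$ is locally a weakly smooth primitive of $\alpha$. These primitives glue, since $\cT^1\to\cD^1$ is injective. Hence $\alpha$ is exact. We have shown that $H^{1,1}(X)\to H^{n-1,n-1}(X)^*$ is injective. For $n=2$ it is bijective by finiteness.

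Next let $K$ be arbitrary. Let $\overline X$ be the base change to the completed algebraic closure, and let $G$ be the Galois group. Lemma \ref{lem:descent} gives $H^{p,0}(X)\subset H^{p,0}(\overline X)$ for all $p$, and
\[ H^{p,q}(X)=H^{p,q}(\overline X)^G \]
for $p\le1$. With Theorem \ref{thm:one}, this proves (1) for $p\le1$ in general. If $\Gamma$ is countable, the displayed equality also holds for $q=n$, by Lemma \ref{lem:dim}. The pairings are $G$-invariant, and $G$ acts on the finite dimensional spaces in question through a finite quotient. So the pairings remain perfect on invariants. This proves the theorem for countable $\Gamma$.

Finally we use \eqref{eq:limit}. For $q\in\{0,n\}$ the dimensions are bounded independently of $\alpha$, which completes the proof of (1). In the bidegrees of (2), the transition maps preserve perfect pairings, so they are injective. The limits are finite dimensional, so the systems stabilize. This proves (2).
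\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $K$ is algebraically closed. We also assume that $\Gamma$ is countable, except in Theorem \ref{thm:surfaces}.

\subsection{Residues and Loops}
Let $Y$ be a smooth projective surface over $k$, and let $\alpha$ be a family of elements of $\Lambda^2M_v$, indexed by the valuations $v$ of $k(Y)/k$. An irreducible curve $C\subset Y$ and a point $R$ of its normalization $\td C$ define a valuation $v$ with value group $\Z^2$. The determinant identifies $\alpha_v$ with a real number $\alpha(C,R)$. The \emph{residue} of $\alpha$ along $C$ is
\[ \partial_C\alpha=\sum\nolimits_R\alpha(C,R)\,R . \]
For $A,B\in\Div^0(k(Y))$, which are divisors on $Y$ by Lemma \ref{lem:div}(3), local equations give
\begin{equation}\label{eq:residue}
\partial_C(A\wedge B)=\bigl(\ord_C(A)\,B-\ord_C(B)\,A\bigr)\big|_{\td C}.
\end{equation}

Now let $S$ be a smooth surface over $K$ with a flat projective model. Let $P\ne Q$ be closed points of the special fiber. Put $\varepsilon(v)=1$ if the adic point $v$ has center $P$, put $\varepsilon(v)=-1$ if it has center $Q$, and put $\varepsilon(v)=0$ otherwise. For rational functions $z,z'$ regular at $P$ and $Q$, consider the family
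\begin{equation}\label{eq:loop}
\gamma=\varepsilon\,\dl z\wedge\dl z' .
\end{equation}

\begin{lem}\label{lem:loop}
Let $w\in S$, and let $Z$ be the closure of its reduction. If $Z$ meets $\{P,Q\}$, assume that $z(w)z'(w)\neq0$. The values of $\gamma$ over $w$ form an element of $T^2(\sH(w))$ in each of the following cases:
\begin{enumerate}
\item $Z$ is a point, or contains neither $P$ nor $Q$;
\item $Z$ is a curve and $|z(w)|=|z'(w)|=1$;
\item $Z$ is a curve which is smooth at $P$ and $Q$, and $z'|_Z$ has simple zeros at both points.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), $\varepsilon$ is constant on $V(\sH(w))$. In case (2), the values $v(z),v(z')$ lie in the group $\bar v(k(Z)^\times)$ of rank at most one, so $\gamma_v=0$. In case (3), $\gamma$ is the product of $\dl z$ with $P-Q\in\Div^0(k(Z))$.
\end{proof}

Suppose that the model is smooth with special fiber $Y$, and let $x\in S$ be the point over the generic point. Let $C,C'\subset Y$ be smooth irreducible curves meeting transversally at $P$ and $Q$. Choose $z,z'$ whose reductions are local equations of $C,C'$ at both points. We call \eqref{eq:loop} the \emph{loop} $\gamma(C,C')$.

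Over a small Zariski neighborhood of $P$, the form $\dl z\wedge\dl z'$ vanishes at all adic points not centered at $P$. The same holds for $Q$. So the loop is a piecewise form on the neighborhood $U$ of $x$ where $z,z'$ are invertible. By Lemma \ref{lem:loop} it is a closed form on $U\setminus\{x\}$. At $x$, its only nonzero residues are
\begin{equation}\label{eq:loopres}
\partial_C\gamma=P-Q,\qquad\partial_{C'}\gamma=Q-P .
\end{equation}
Choose a smooth function $\chi$ with compact support in $U$, equal to $1$ near $x$. Then $\dd''\chi\wedge\gamma$ extends by zero to a $\dd''$-closed weakly smooth $(2,1)$-form on $S$.

\subsection{Surfaces}

\begin{thm}\label{thm:surfaces}
Suppose that $K$ is algebraically closed and that $k$ is not algebraic over a finite field. Then $H^{2,1}(S)$ is infinite dimensional for every smooth proper surface $S$ over $K$.
\end{thm}

\begin{proof}
Assume first that $\Gamma$ is countable. By the hypothesis on $k$, some smooth plane cubic $C$ over $k$ has a non-torsion point. So there is a line $C'$ meeting $C$ transversally at points $P,Q$ with $P-Q$ non-torsion in $\Pic^0(C)$. Let $\gamma=\gamma(C,C')$ be the loop at the Gauss point $x$ of $\bP^2$. Numerically trivial divisors on $\bP^2_k$ are principal. By \eqref{eq:residue}, every residue of an element of $T^2(\sH(x))$ is a principal $\R$-divisor. Hence $\gamma\notin T^2(\sH(x))$ by \eqref{eq:loopres}.

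The surface $S$ contains infinitely many disjoint open bidiscs, each isomorphic to a neighborhood of $x$ in $\bP^2$. We obtain copies $x_j,\gamma_j,\chi_j$ with disjoint supports, and closed $(2,1)$-forms $\alpha_j=\dd''\chi_j\wedge\gamma_j$.

Suppose that a finite sum $\sum c_j\alpha_j$ equals $\dd''\theta$. Then $\theta-\sum c_j\chi_j\gamma_j$ is closed away from the $x_j$, which have rank $0$. By \eqref{eq:hartogs} it extends to some $\lambda\in\cD^2(S)$. This defines a linear map from the space of relations among the classes $[\alpha_j]$ to $\cD^2(S)/H^{2,0}(S)$. If $\lambda$ is a closed form, then $c_j\gamma_j=\theta-\lambda$ near $x_j$ by Lemma \ref{lem:dense}, and so $c_j=0$. Thus the map is injective. By Theorem \ref{thm:currents}(1), the space of relations is finite dimensional. So the $[\alpha_j]$ span an infinite dimensional space.

For general $K$, perform the construction over a subfield $K_0$ as in \S\ref{sec:limit}. The bound on the space of relations is the same over all $K_\alpha$, so it passes to the limit \eqref{eq:limit}.
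\end{proof}

\subsection{Zero-Cycles on a Quintic}
From now on $K$ is the completed algebraic closure of $\C(\!(t)\!)$, and $Y\subset\bP^3_\C$ is a very general quintic surface. Consider all morphisms $\rho\colon W\to Y$ from smooth projective surfaces. Let $N\subset\CH_0(Y)_\R$ be the span of the classes $\rho_*(A\cdot B)$, where $A,B$ are numerically trivial divisors on $W$.

\begin{lem}\label{lem:quintic}
\begin{enumerate}
\item There are $P,Q\in Y(\C)$ with $P-Q\notin N$.
\item For large $e$, there are smooth curves $C_0,C_1,\ldots\subset Y$ through $P$ and $Q$, cut out by forms of degree $e$, such that for $i\neq j$ the curves $C_i,C_j$ meet transversally and $\Hom(\Jac C_i,\Jac C_j)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $H=H^2_{\mathrm{prim}}(Y,\Q)$. We first recall Deligne's argument \cite[\S7]{Del72} that
\begin{equation}\label{eq:deligne}
\Hom_{\mathrm{Hodge}}(V\otimes V,H)=0\qquad\text{for }V=H^1(W,\Q).
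\end{equation}
The Mumford--Tate group of $H$ contains the connected algebraic monodromy group, which is $\mathrm{SO}(H)$ \cite{Bea}. So $H$ is irreducible, and a nonzero morphism would make its Mumford--Tate group a quotient of that of $V$. The Lie algebra of the latter has only the Hodge types $(-1,1),(0,0),(1,-1)$. But $\mathfrak{so}(H)$ contains the type $(2,-2)$, because $h^{2,0}(Y)=4\ge2$.

Let $Y$ and $Q$ be defined over a countable algebraically closed field $k_0\subset\C$, and let $P$ be generic over $k_0$. Suppose that $P-Q=\sum r_j\rho_{j*}(A_j\cdot B_j)$; we may take $r_j\in\Q$. Spread this relation out over $k_0$, and extend scalars to $\C$. We get a smooth variety $U$, a dominant morphism $g\colon U\to Y$, smooth projective families of surfaces $p_j\colon\mathcal W_j\to U$ with morphisms $\rho_j\colon\mathcal W_j\to Y$, and classes $a_j,b_j\in H^2(\mathcal W_j,\Q)$ vanishing on the fibers. Viewing both sides as correspondences from $Y$ to $U$, we find
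\[ g^*h=\sum\nolimits_j r_j\,p_{j*}(a_j\cup b_j\cup\rho_j^*h)\quad\text{in }H^2(U,\Q),\qquad h\in H. \]
The classes $a_j,b_j$ lie in the first step of the Leray filtration, so they define elements of $H^1(U,R^1p_{j*}\Q)$. The Leray spectral sequence is multiplicative. Hence the $j$th pushforward is, up to sign, the product of these two elements under the pairing of local systems
\[ R^1p_{j*}\Q\otimes R^1p_{j*}\Q\longrightarrow\Q,\qquad u\otimes u'\longmapsto\int u\cup u'\cup\rho_j^*h . \]
This pairing is zero by \eqref{eq:deligne}. So $g^*H=0$. However, the pullback of a nonzero holomorphic $2$-form on $Y$ is nonzero and extends to a smooth compactification of $U$. Its class in $H^2(U,\C)$ is therefore nonzero, a contradiction.

(2) On the blowup of $Y$ at $P$ and $Q$, the forms of large degree $e$ vanishing at these points define a very ample system. Take a Lefschetz pencil in it whose base points avoid the exceptional curves. The images of its smooth members are smooth, pass through $P$ and $Q$, and are pairwise transversal. Since $H^1(Y)=0$, the monodromy on $H^1$ of the members is Zariski dense in the symplectic group \cite[4.4.1]{Del80}.

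For a fixed abelian variety $A$, only countably many members have a nonzero homomorphism from their Jacobian to $A$. Otherwise some nonzero homomorphism would persist as a Hodge class along the whole pencil, and so would have a finite monodromy orbit. We can now choose the $C_i$ one after another.
\end{proof}

Put $\gamma_i=\gamma(C_i,C_0)$ for $i\ge1$. Its values at the valuations of $\C(Y)$ depend only on $C_i,C_0,P,Q$.

\begin{lem}\label{lem:obstruction}
If the pullback of a finite sum $\gamma=\sum c_i\gamma_i$ to a finite extension $\kappa$ of $\C(Y)$ lies in $T^2(\kappa)$, then all $c_i$ vanish.
\end{lem}

\begin{proof}
Choose a smooth projective model $W$ of $\kappa$ with a morphism $\rho\colon W\to Y$, and fix $i$. Every abelian variety has a projector $\epsilon$, up to isogeny, onto the sum of those simple factors which occur in $\Jac C_i$. These projectors commute with all homomorphisms. For $\alpha\in T^2(\kappa)$, the residues have degree zero by \eqref{eq:residue}. Put
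\[ \Phi(\alpha)=\sum\nolimits_{C\subset W}\rho_*\bigl(\epsilon[\partial_C\alpha]\bigr)\in\CH_0(Y)_\R . \]
By \eqref{eq:residue} we have $\Phi(A\wedge B)=\rho_*(A\cdot\epsilon B-B\cdot\epsilon A)$. Hence $\Phi(T^2(\kappa))\subset N$.

Now we compute $\Phi(\rho^*\gamma)$. Curves contracted by $\rho$ contribute zero. If $C$ maps onto a curve $C'$ with ramification index $\nu$, then $\partial_C\rho^*\gamma$ is $\nu$ times the pullback of $\partial_{C'}\gamma$. Since $\sum_{C\mapsto C'}\nu\,[\C(C):\C(C')]=\deg\rho$, we obtain
\[ \Phi(\rho^*\gamma)=\deg\rho\cdot\sum\nolimits_{C'\subset Y}\epsilon[\partial_{C'}\gamma]=\deg\rho\cdot c_i\,(P-Q). \]
The last equality uses \eqref{eq:loopres} and the fact that $\epsilon$ vanishes on $\Jac C_j$ for $j\neq i$. As $P-Q\notin N$, we get $c_i=0$.
\end{proof}

\subsection{Products With Tate Curves}
Let $E=\Gm/t^\Z$ and let $m=n-2$. The forms $\dd'\log|z|$ and $\dd''\log|z|$ descend to $E$. Let $\mu$ be the product of these $2m$ forms on $E^m$, normalized to have integral $1$. For all $0\le a,b\le m$, there are $\dd''$-closed forms $\beta,\beta'$ of types $(a,b)$ and $(m-a,m-b)$ with $\beta\wedge\beta'=\mu$.

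Let $S$ be a smooth projective surface and let $f\colon X=S\times E^m\to S$ be the projection. A form $\theta$ on $f^{-1}(U)$ defines a current $f_*\theta\colon\psi\mapsto\int\theta\wedge f^*\psi$ on $U$. The map $f_*$ commutes with $\dd''$ by Stokes' theorem, and $f_*(f^*\alpha\wedge\mu)=\alpha$ by Fubini's theorem.

\begin{lem}\label{lem:push}
Let $x\in S$ satisfy $d(x)=2$, and let $\theta$ be a $\dd''$-closed $(n,m)$-form over a neighborhood of $x$. Then there is a finite \'etale germ over $(S,x)$ on which the pullback of $f_*\theta$ is a closed form.
\end{lem}

\begin{proof}
The germ of $f_*\theta$ at $x$ depends only on the class of $\theta$ in $(R^mf_*\cT^n)_x=H^m(X_x,\cT^n)$. All points of the fiber $X_x$ have rank at most $m$. Let $z$ be one of rank $m$. By Lemma \ref{lem:germ}, it has arbitrarily small neighborhoods $U'\times A$, where $\pi\colon(U',x')\to(S,x)$ is finite \'etale and $A$ is a polyannulus with coordinates $t_1,\dots,t_m$. By \eqref{eq:split}, every element of $\cT^n_z$ has the form
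\[ \omega\wedge\dl t_1\wedge\dots\wedge\dl t_m,\qquad\omega\in T^2(\sH(x')). \]
Such an element defines a map $\R_O\to\cT^n|_{X_x}$, where $O=\{x'\}\times A$. The sum of all these maps is surjective at the points of rank $m$. By Lemma \ref{lem:dim}, it is surjective on $H^m$.

The group $H^m_c(O,\R)$ is generated by a bump form $b$. So $H^m(X_x,\cT^n)$ is spanned by the classes of the forms $\omega\wedge\dl t_1\wedge\dots\wedge\dl t_m\wedge b$. The direct image of such a form is $\pm\pi_*\omega$. Thus $f_*\theta$ is a finite sum of germs $\pi_{j*}\omega_j$. Take a Galois germ dominating all $\pi_j$. By \eqref{eq:galois}, the pullback of $\pi_{j*}\omega_j$ to it is the sum of the conjugates of $\omega_j$, which is a closed form.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $K$ be the completed algebraic closure of $\C(\!(t)\!)$ and let $n\ge2$. There are smooth projective $K$-varieties $X_1,X_2$ of dimension $n$ such that:
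\begin{enumerate}
\item $H^{p,q}(X_1)$ is infinite dimensional for all $2\le p\le n$ and $1\le q\le n-1$;
\item $H^{r,0}(X_2)\to H^{n-r,n}(X_2)^*$ is not surjective for any $2\le r\le n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $S=Y\otimes_\C K$ and $X_1=S\times E^m$. Let $x\in S$ be the point over the generic point of $Y$. The loops $\gamma_i$ give closed $(2,1)$-forms $\alpha_i=\dd''\chi_i\wedge\gamma_i$ on $S$, which vanish near $x$. Choose $\beta,\beta'$ as above, with $\beta$ of type $(p-2,q-1)$. We claim that the classes of the forms $f^*\alpha_i\wedge\beta$ are linearly independent.

Multiplying a relation by $\beta'$, we get $\sum c_if^*\alpha_i\wedge\mu=\dd''\theta$ for some $(n,m)$-form $\theta$. Then $f_*\theta-\sum c_i\chi_i\gamma_i$ is a closed current on $S\setminus\{x\}$. By \eqref{eq:hartogs} it extends to an element of $\cD^2(S)=H^2(S,\R)^*$. This space is zero, since $S$ is contractible. Hence $f_*\theta=\sum c_i\gamma_i$ on a punctured neighborhood of $x$.

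The form $\theta$ is closed over a neighborhood of $x$. By Lemmas \ref{lem:push} and \ref{lem:dense}, the pullback of $\sum c_i\gamma_i$ to some finite extension $\kappa$ of $\C(Y)$ lies in $T^2(\kappa)$. Lemma \ref{lem:obstruction} shows that all $c_i$ vanish.

(2) We construct a surface on which a loop extends globally. Let $G_0,G_1$ be forms of degree $e\geq5$ cutting out $C_0,C_1$, and let $G_2$ be the equation of $Y$. After adding general multiples of $G_2$ to $G_0$ and $G_1$, the curve $G_0=G_1=0$ is smooth by Bertini's theorem, and hence irreducible. For a general complex form $F$ of degree $2e+5$, the surface
\[ S=\{G_0G_1G_2=tF\}\subset\bP^3_K \]
is smooth, and $F(P)F(Q)\ne0$. We use the model given by the same equation. Let $z_i$ be the dehomogenization of $G_i$ by a linear form not vanishing at $P$ or $Q$.

Over a small neighborhood of $P$ or $Q$ we have $|z_0z_1z_2|=|t|$. Therefore
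\[ \gamma=\varepsilon\,\dl z_1\wedge\dl z_0=\varepsilon\,\dl z_0\wedge\dl z_2=\varepsilon\,\dl z_2\wedge\dl z_1 . \]
This is a piecewise form on all of $S$, since one of the $z_i$ is a unit at every other point of these neighborhoods. An irreducible curve of the special fiber through $P$ or $Q$ lies on one or two of the surfaces $G_i=0$. If it lies on one, we apply Lemma \ref{lem:loop}(2) to the other two functions. If it lies on two, it is their intersection, and we apply Lemma \ref{lem:loop}(3) with the third function as $z'$. So $\gamma$ is a closed form outside the finite set $\Sigma$ of points over generic points of the special fiber. The point $x\in\Sigma$ over the generic point of $Y$ has residue field $\C(Y)$, and there $\gamma$ has the values of $\gamma_1$.

Let $X_2=S\times E^m$, and choose $\beta,\beta'$ with $\beta$ of type $(r-2,0)$. The form $f^*\gamma\wedge\beta$ is closed outside $f^{-1}(\Sigma)$, whose points have rank at most $n-2$. By \eqref{eq:hartogs} it extends to an element of $\cD^r(X_2)=H^{n-r,n}(X_2)^*$. Suppose that this element comes from $\omega\in H^{r,0}(X_2)$. Then $\theta=\omega\wedge\beta'$ is a closed $(n,m)$-form with $f_*\theta=\gamma$ on $S\setminus\Sigma$. As in (1), this contradicts Lemmas \ref{lem:push} and \ref{lem:obstruction}.
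\end{proof}

\end{document}
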